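\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\Cone}{\mathcal C}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\DeclareMathOperator{\Var}{Var}

\title{Ergodicity and mixing of Cantor real base expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier, Cisternino and Dajani proved that the greedy transformation $T_{\B}$ associated with a periodic sequence $\B$ of real bases is ergodic and has a unique absolutely continuous invariant measure. We determine exactly how much growth can replace periodicity. For a nondecreasing function $\psi$, the condition $\log(\beta_{n-1}\cdots\beta_0)\ge\psi(n)$ for all large $n$ forces $T_{\B}$ to be ergodic if and only if $\sum(\psi(n)/(n\log n))^{3/2}$ diverges. The same series, applied to the past of a two-sided base, governs the construction of the invariant measure. Both results come from a mixing estimate valid for all sequences of bases. We show that its optimal exponent at entropy $h$ is asymptotic to $(2h/\log(1/h))^{3/2}$ as $h\to0$. We also remove the eigenvalue hypothesis from the density formula for alternate bases, and prove a law of large numbers for the digits in every Cantor real base. Finally, if $1/(\beta_n-1)$ is concave and unbounded, we show that $T_{\B}$ is ergodic if and only if $\sum(\beta_n-1)/|\log(\beta_n-1)|^3$ diverges.
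\end{abstract}

\maketitle

\section{Introduction}

Given a sequence $\B=(\beta_n)_{n\in\N}$ of real numbers greater than $1$ whose product is infinite, every $x\in[0,1)$ can be written as $x=\sum_{n=0}^\infty\frac{a_n}{\beta_n\cdots\beta_0}$ with nonnegative integer digits $a_n$. Such a sequence is called a Cantor real base~\cite{CC}. The greedy digits are produced by applying in turn the maps $T_{\beta_n}\colon x\mapsto\beta_nx\bmod1$. For a constant sequence, the ergodic theory of these expansions goes back to R\'enyi~\cite{Renyi} and Parry~\cite{Parry}.

Charlier, Cisternino and Dajani~\cite{CCD} treated the periodic sequences, known as alternate bases. Their main theorem says that the associated transformation $T_{\B}$ has a unique absolutely continuous invariant probability measure, which is ergodic and equivalent to the Lebesgue measure. They also gave a formula for its density, conditional on an eigenvalue hypothesis coming from the work of G\'ora~\cite{Gora}. Coincidences between these measures are studied in~\cite{DL}. Outside the periodic case, Conze and Raugi~\cite{CR} considered sequences bounded away from $1$, and obtained exponential loss of memory and limit theorems, in particular for bases that stay close to a fixed one; see also~\cite{HNTV}. Stationary random sequences fall under the work of Buzzi~\cite{Buzzi1,Buzzi2}, and Suzuki~\cite{Suzuki} computed their densities in several cases. In all these settings, the products $\beta_{n-1}\cdots\beta_0$ grow at least exponentially.

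Our purpose is to extend the theorem of~\cite{CCD} to sequences with no structure at all. It does not hold for all of them, but much less than exponential growth is needed. We prove that $T_{\B}$ is ergodic as soon as
\[
\sum_{n\ge2}\Big(\frac{\log(\beta_{n-1}\cdots\beta_0)}{n\log n}\Big)^{3/2}=\infty,
\]
and that no weaker lower bound on the products suffices (Theorem~\ref{Thm:Ergodic}). The invariant measure is obtained in Theorem~\ref{Thm:Measure}. Behind both results is a rate of mixing that depends only on $h=\frac1n\log(\beta_{n-1}\cdots\beta_0)$. We find the best such rate asymptotically, constant included, both as $h\to0$ and as $h\to\infty$ (Theorem~\ref{Thm:Rate}). To our knowledge, this is new even for alternate bases, and it is already optimal for them.

The paper is organized as follows. Section~\ref{Sec:Prelim} recalls transfer operators and the periodic case. In Section~\ref{Sec:Cantor}, we define $T_{\B}$ for an arbitrary sequence and introduce the bases that turn out to be extremal. Section~\ref{Sec:Rate} is devoted to the rate of mixing. In Section~\ref{Sec:Dyn}, we first prove the ergodicity criterion and then construct the invariant measure. We go on to show that the eigenvalue hypothesis of~\cite{CCD} always holds, and to study the frequencies of digits in an arbitrary base. In Section~\ref{Sec:Regular}, we characterize ergodicity for bases that decrease regularly to $1$.

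\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Transfer operators}

We write $\lambda$ for the Lebesgue measure and $L^1$ for $L^1([0,1),\lambda)$. For $\beta>1$, the map $T_\beta\colon[0,1)\to[0,1)$, $x\mapsto\beta x-\floor{\beta x}$, is \emph{non-singular}: $\lambda(T_\beta^{-1}(A))=0$ if and only if $\lambda(A)=0$. Its \emph{transfer operator} is
\[
P_\beta f(x)=\frac1\beta\sum_{r\ge0}f\Big(\frac{x+r}{\beta}\Big),\qquad 0<x\le1,
\]
where $f$ is extended by $0$ to the right of $1$. This is a positive contraction of $L^1$, and $\int gP_\beta f\,d\lambda=\int(g\circ T_\beta)f\,d\lambda$ for all bounded measurable $g$.

Functions of bounded variation are taken left-continuous on $(0,1]$, and $\Var f$ is the variation of $f$ on this interval. We let $\Cone$ be the cone of those that are nonnegative and nonincreasing. If $f$ has bounded variation and zero integral, then
\begin{equation}
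\label{Eq:Jordan}
f=f^+-f^-\quad\text{for some }f^+,f^-\in\Cone\text{ with }\|f^\pm\|_\infty\le\Var f.
\end{equation}
Indeed, suppose that $f(1)\ge0$. Let $f^-(x)$ be the upward variation of $f$ on $[x,1]$, and let $f^+(x)$ be $f(1)$ plus its downward variation on $[x,1]$. The bound holds because $f$ takes a nonpositive value, so that $f(1)$ is at most the total upward variation.

The use of the cone $\Cone$ goes back to Lasota and Yorke~\cite{LY}.

\begin{lemma}
\label{Lem:Cone}
If $f\in\Cone$, then $P_\beta f\in\Cone$ and $|P_\beta f-\int f\,d\lambda|\le\|f\|_\infty/\beta$ on $(0,1]$.
\end{lemma}

\begin{proof}
The first claim is clear. Moreover,
\[
\beta\big(P_\beta f(x)-P_\beta f(1)\big)=f\big(\tfrac x\beta\big)+\sum_{r\ge1}\Big(f\big(\tfrac{x+r}\beta\big)-f\big(\tfrac r\beta\big)\Big)\le\|f\|_\infty,
\]
and $\int f\,d\lambda=\int P_\beta f\,d\lambda$ lies between the infimum and the supremum of $P_\beta f$.
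\end{proof}

\subsection{Alternate base expansions}

The following theorem is our starting point, although our proofs do not depend on it.

\begin{theorem}[{\cite[Section 4]{CCD}}]
\label{Thm:CCD}
Let $\beta_0,\ldots,\beta_{p-1}>1$. The map $(i,x)\mapsto(i+1,T_{\beta_i}(x))$ of $(\Z/p\Z)\times[0,1)$ has exactly one invariant probability measure that is absolutely continuous with respect to the product of the uniform measure and $\lambda$. This measure is equivalent to the product measure, it is ergodic, and its entropy is $\frac1p\log(\beta_{p-1}\cdots\beta_0)$.
\end{theorem}

\section{Cantor base expansions}
\label{Sec:Cantor}

\subsection{The greedy $\B$-transformation}

By a \emph{base} we mean any sequence $\B=(\beta_n)_{n\in\I}$ of real numbers greater than $1$. The index set $\I$ is $\N$, unless the base is said to be \emph{two-sided}, in which case it is $\Z$. For $m\le n$, we set
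\[
B_{m,n}=\beta_{n-1}\cdots\beta_m,\qquad
T_{m,n}=T_{\beta_{n-1}}\circ\cdots\circ T_{\beta_m},\qquad
P_{m,n}=P_{\beta_{n-1}}\cdots P_{\beta_m}.
\]
We define $q_n$ by $q_0=1$ and $q_{n+1}=q_n/\beta_n$, so that $B_{m,n}=q_m/q_n$. The greedy digits of $x\in[0,1)$ are $a_n(x)=\floor{\beta_nT_{0,n}(x)}$. The remainders $r_n=q_nT_{0,n}(x)$ satisfy
\begin{equation}
\label{Eq:Remainder}
r_n=a_n(x)q_{n+1}+r_{n+1},\qquad 0\le r_{n+1}<q_{n+1}.
\end{equation}

The \emph{greedy $\B$-transformation} is
\[
T_{\B}\colon\I\times[0,1)\to\I\times[0,1),\ (n,x)\mapsto(n+1,T_{\beta_n}(x)).
\]
Let $\lambda_\I$ be the product of the counting measure and $\lambda$. We say that $T_{\B}$ is \emph{ergodic} if every Borel set $A$ with $T_{\B}^{-1}(A)=A$ is null or conull for $\lambda_\I$. The sections $A_n$ of such a set satisfy $A_n=T_{\beta_n}^{-1}(A_{n+1})$. By non-singularity, if one of them is null, or conull, then so are all the others. Hence ergodicity depends only on the $\beta_n$ with $n$ large. For a periodic base, it implies the ergodicity stated in Theorem~\ref{Thm:CCD}, since invariant sets lift from $\Z/p\Z$ to $\N$.

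The next lemma is a version of Lin's criterion~\cite{Lin}. In the terminology of~\cite{CR}, the property it describes is the exactness of the sequence $(T_{\beta_n})$.

\begin{lemma}
\label{Lem:Lin}
The transformation $T_{\B}$ is ergodic if and only if $\|P_{0,n}f\|_1\to0$ for all $f\in L^1$ with zero integral.
\end{lemma}

\begin{proof}
Let $A$ be invariant and let $f=\chi_{A_0}-\lambda(A_0)$. Then $\lambda(A_0)(1-\lambda(A_0))=\int_{A_n}P_{0,n}f\,d\lambda$ for all $n$, so the condition is sufficient.

Conversely, suppose that $f$ has zero integral and $\|P_{0,n}f\|_1\ge c>0$ for all $n$. Let $g$ be a weak-$*$ limit point in $L^\infty$ of the functions $\operatorname{sgn}(P_{0,n}f)\circ T_{0,n}$. Then $\int fg\,d\lambda\ge c$, so $g$ is not a.e.\ constant. For each $n$, the square integrable functions of the form $G\circ T_{0,n}$ form a closed subspace of $L^2$, whence $g=G_n\circ T_{0,n}$ a.e.\ for some $G_n$. By non-singularity, $G_n=G_{n+1}\circ T_{\beta_n}$ a.e. For a suitable $t$, the set $A=\{(n,x)\colon G_n(x)>t\}$ is therefore neither null nor conull, and it differs by a null set from the invariant set $\limsup_kT_{\B}^{-k}(A)$.
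\end{proof}

The entropy formula of Theorem~\ref{Thm:CCD} extends without any hypothesis.

\begin{proposition}
\label{Pro:Entropy}
For a probability measure on $[0,1)$ with density at most $K$, the Shannon entropy of $(a_0,\ldots,a_{n-1})$ lies between $\log B_{0,n}-\log K$ and $\log B_{0,n}+\log(n+1)$.
\end{proposition}

\begin{proof}
The level sets of $(a_0,\ldots,a_{n-1})$ are intervals of length at most $q_n$, which gives the lower bound. The map $T_{0,n}$ sends each of them affinely onto an interval $[0,t)$. Their number is thus $B_{0,n}\|P_{0,n}1\|_\infty$, and $\|P_{0,n}1\|_\infty\le n+1$ by Lemma~\ref{Lem:Cone}.
\end{proof}

\subsection{A family of slowly mixing bases}

For integers $D,D'\ge2$, consider the block
\[
\mathbf b(D,D')=\Big(\frac{DD'}{DD'-1},\frac{DD'-1}{DD'-2},\ldots,\frac{D'+1}{D'}\Big).
\]
Its length is $(D-1)D'$ and its product is $D$. Let $\phi_D=1-D\chi_{(0,1/D]}$. This function has zero integral and $\|\phi_D\|_1\ge1$.

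\begin{lemma}
\label{Lem:Block}
If $(\beta_0,\ldots,\beta_{p-1})=\mathbf b(D,D')$, then
\[
P_{0,p}(1-\phi_D)=1\quad\text{and}\quad P_{0,p}\phi_D=-\Big(1-\frac1D\Big)\phi_{D'}.
\]
\end{lemma}

\begin{proof}
Here $q_k=1-\frac{k}{DD'}$ for $0\le k\le p$, and $q_p=\frac1D$. By~\eqref{Eq:Remainder}, we have $r_p=x$ if $x<\frac1D$, and $r_p=x-q_{k+1}$ if $q_{k+1}\le x<q_k$ with $k<p$. So $T_{0,p}(x)$ equals $Dx$ on $[0,\frac1D)$ and $Dx\bmod\frac1{D'}$ on $[\frac1D,1)$. This gives the first formula, as well as $P_{0,p}1=\frac1D+(1-\frac1D)(1-\phi_{D'})$. The second formula follows by subtraction.
\end{proof}

\begin{example}
\label{Ex:Slow}
The alternate base with period $\mathbf b(D,D)$ has length $p=D(D-1)$ and entropy $\frac{\log D}{D(D-1)}$, and $-(1-\frac1D)$ is an eigenvalue of $P_{0,p}$. Figure~\ref{Fig:Slow} shows the case $D=3$. For large $D$, the map $T_{0,p}$ almost exchanges the intervals $[0,\frac1D)$ and $[\frac1D,1)$.
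\end{example}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.42]
\draw (0,0) rectangle (9,9);
\draw[dotted] (3,0)--(3,9);
\draw[dotted] (0,3)--(9,3);
\draw[thick,blue] (0,0)--(3,9);
\foreach \k in {3,...,8} {\draw[thick,blue] (\k,0)--(\k+1,3);}
\node[below left] at (0,0) {$0$};
\node[below] at (3,0) {$\frac13$};
\node[below] at (9,0) {$1$};
\node[left] at (0,3) {$\frac13$};
\node[left] at (0,9) {$1$};
\end{tikzpicture}
\caption{The map $T_{0,6}$ for $\mathbf b(3,3)=(\frac98,\frac87,\frac76,\frac65,\frac54,\frac43)$.}
\label{Fig:Slow}
\end{figure}

\section{Rate of mixing}
\label{Sec:Rate}

In this section, we show that, asymptotically, no base mixes more slowly than those of Example~\ref{Ex:Slow}. First, we set up a cancellation scheme. Second, we bound the product of the bases over a stretch where little cancellation occurs. Third, we put such stretches together.

\subsection{Cancellation of constants}

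We push two functions forward and remove a common part at each step. This is the idea of the coupling method, used for time-dependent maps in~\cite{OSY}. Fix $m\in\I$ and two functions $f_m^+,f_m^-\in\Cone$ with the same integral. For $k\ge m$ and $s\in\{+,-\}$, define on $(0,1]$
\[
f_{k+1}^s=P_{\beta_k}f_k^s-\min\big\{P_{\beta_k}f_k^+(1),P_{\beta_k}f_k^-(1)\big\}.
\]
The functions $f_k^+$ and $f_k^-$ belong to $\Cone$ and have the same integral. We set
\[
w_k=\int f_k^\pm\,d\lambda\quad\text{and}\quad v_k=\max_s\|f_k^s\|_\infty.
\]
Since $P_{m,k}(f_m^+-f_m^-)=f_k^+-f_k^-$, we have
\begin{equation}
\label{Eq:Norm}
\|P_{m,k}(f_m^+-f_m^-)\|_1\le2w_k.
\end{equation}
The scheme can be restarted at any time, so the statements below remain true with $m$ replaced by a later index.

\begin{lemma}
\label{Lem:Step}
For all $k\ge m$, we have $w_{k+1}\le\min\{w_k,v_k/\beta_k\}$ and $v_{k+1}\le v_k/\beta_k+w_{k+1}$. In particular, $v_k\le v_m/B_{m,k}+(k-m)w_m$.
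\end{lemma}

\begin{proof}
The constant removed in the definition of $f_{k+1}^s$ is $w_k-w_{k+1}\ge0$. By Lemma~\ref{Lem:Cone}, it is at least $w_k-v_k/\beta_k$, and $P_{\beta_k}f_k^s\le w_k+v_k/\beta_k$.
\end{proof}

It is convenient to rescale. For $k\ge m$ and $y>0$, let
\[
F_k^s(y)=\frac1{q_k}f_k^s\Big(\frac y{q_k}\Big),\qquad
c_k=\sum_{m<i\le k}\frac{w_{i-1}-w_i}{q_i},\qquad
H_k^s=F_k^s(q_k)+c_k.
\]
The function $F_k^s$ is nonincreasing, vanishes beyond $q_k$ and has integral $w_k$. One may think of $F_k^s(y)$ as the number of intervals of sign $s$ and length at least $y$. At time $i$, each interval is cut into pieces of length $q_i$ and a remainder, and pieces of opposite signs cancel in pairs. Then $c_k$ counts the cancelled pairs.

\begin{lemma}
\label{Lem:Count}
Let $m\le k<i\le n$ and $\delta=w_m-w_n$. The following hold for both signs $s$.
\begin{enumerate}[label=\textup{(\alph*)}]
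\item If $q_i\le y\le q_k$, then $F_k^s(y)+c_k\le H_i^s$. In particular, $H_k^s\le H_i^s$.
\item We have $\min\{H_i^+,H_i^-\}=c_i\le\delta/q_i$.
\item If $0<y\le q_i$, then $F_i^s(y)\le F_{i-1}^s(y)+F_i^s(q_i)$.
\item If $q_i\le y\le q_{i-1}$, then $y(F_k^s(y)+c_k)\le2q_iH_i^s+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (b) follows from the definitions. For the others we omit $s$. For $0<y\le q_i$,
\begin{equation}
\label{Eq:Fold}
F_i(y)+c_i=c_{i-1}+\sum_{r\ge0}F_{i-1}(y+rq_i).
\end{equation}
So $F_k(y)+c_k$ is nondecreasing in $k$ as long as $y\le q_k$. It is also nonincreasing in $y$, and (a) follows. Subtracting from~\eqref{Eq:Fold} its value at $y=q_i$, and using $F_{i-1}(y+rq_i)\le F_{i-1}(rq_i)$ for $r\ge1$, we get (c). Finally, if $q_i\le y\le q_{i-1}$, then
\[
H_i\ge\sum_{r\ge1}F_{i-1}(rq_i)\ge\floor{y/q_i}F_{i-1}(y)\ge\frac{y}{2q_i}F_{i-1}(y).
\]
Since $yc_{i-1}\le\delta$, this proves (d) for $k=i-1$, and hence for all $k<i$.
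\end{proof}

\subsection{An inequality between growth, length and cancellation}

The next proposition is the core of the paper. To see what to expect, note that $J$ periods of Example~\ref{Ex:Slow} have length $N\approx JD^2$, cancel a proportion $\delta\approx J/D$ of the mass, and have product $D^J$. Thus $J\approx N^{1/3}\delta^{2/3}$. The proof shows that the two signs must always take turns in a similar way.

\begin{proposition}
\label{Pro:Key}
Let $K\ge1$, and let $D$ be a real number that is large enough in terms of $K$. Let $n>m$, and suppose that
\[
w_m=1,\qquad v_m\le D^5,\qquad N:=n-m\le KD^2,\qquad\delta:=1-w_n\le K/D.
\]
Then $\log B_{m,n}\le(N^{1/3}\delta^{2/3}+21)\log D$.
\end{proposition}

\begin{proof}
The symbols $O$ and $o$ refer to $D\to\infty$ and depend only on $K$. By Lemma~\ref{Lem:Step}, we have $\beta_k\le v_k/w_{k+1}\le D^6$ for $m\le k<n$. Since $N^{1/3}\delta^{2/3}\le K$, a counterexample with $B_{m,n}>D^{K+21}$ remains one if $n$ is replaced by the least index with this property. So we may assume that $D^6\le B_{m,n}\le D^{K+27}$. Let $n_0$ be the least index such that $B_{m,n_0}\ge D^6$. Then $B_{m,n_0}\le D^{12}$, and Lemma~\ref{Lem:Count}(c) gives
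\begin{equation}
\label{Eq:Sup}
\|F_k^s\|_\infty\le\frac1{Dq_k}+\sum_{m<i\le k}H_i^s\qquad\text{for }n_0\le k\le n.
\end{equation}

Say that an index $i\in(n_0,n]$ \emph{has sign $s$} if $q_iH_i^s\ge D^{-1/2}$. In that case $q_iH_i^{-s}\le\delta$ by Lemma~\ref{Lem:Count}(b), so an index has at most one sign. Suppose that $n_0\le k'\le k\le l\le n$ and that no index in $(k,l]$ has sign $s$. Then, by Lemma~\ref{Lem:Count}(d),
\begin{equation}
\label{Eq:Gap}
\int_{q_l}^{q_k}F_{k'}^s\,d\lambda\le(2D^{-1/2}+\delta)\log B_{k,l}=o(1).
\end{equation}
As $F_k^s$ has integral $1-o(1)$, it follows under the same assumption that
\begin{equation}
\label{Eq:Gap2}
q_l\|F_k^s\|_\infty\ge1-o(1).
\end{equation}

Define $n_1<\cdots<n_J$, with $J\ge0$ maximal, as follows: $n_1+1$ is the first index that has a sign, and $n_{j+1}+1$ is the first index after $n_j+1$ that has the opposite sign. Let $s_j$ be the sign of $n_j+1$. Put $n_j=n$ for $j>J$, and $y_j=q_{n_j}$ for all $j$. For $1\le j\le J$, no index in $(n_j,n_{j+1}]$ has sign $-s_j$. For $1\le j<J$, we set
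\[
N_j=n_{j+1}-n_j\quad\text{and}\quad\delta_j=y_{j+1}H^{s_j}_{n_{j+1}}.
\]

\emph{Step 1: a sign persists.} Let $1\le j<J$ and $s=s_j$. For $n_j+2\le l\le n$, items (d) and (a) of Lemma~\ref{Lem:Count} give
\begin{equation}
\label{Eq:Persist}
2q_lH_l^s+\delta\ge q_{l-1}H_{l-1}^s\ge D^{-1/2}q_{l-1}/y_j.
\end{equation}
For $l=n_{j+1}+1$, the left-hand side is at most $3\delta$. Together with~\eqref{Eq:Sup}, this yields
\begin{equation}
\label{Eq:Rough}
\delta_j\le3\delta,\qquad y_{j+1}/y_j=O(D^{-1/2}),\qquad\|F^{s_j}_{n_{j+1}}\|_\infty=O(D/y_{j+1}).
\end{equation}
Let $k_j$ be the least index such that $q_{k_j}\le D^{-1/4}y_j$. Then $n_j<k_j\le n_{j+1}$. For $n_j<l\le k_j$, we have $q_lH_l^s\ge\frac13D^{-3/4}$, by~\eqref{Eq:Persist} or because $l=n_j+1$. Since $q_lc_l\le\delta\le K/D$, Lemma~\ref{Lem:Count}(a) and (b) imply that
\begin{equation}
\label{Eq:Dominate}
F_l^{-s_j}(q_l)=0\quad\text{for }n_j<l\le k_j,\qquad\text{and}\qquad y_{j+1}c_{k_j}=o(\delta_j).
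\end{equation}

\emph{Step 2: each change of sign cancels a mass of about $\delta_j$ or more.} Let $1\le j\le J-2$ and $s=s_j$. By~\eqref{Eq:Dominate} for $j+1$ and Lemma~\ref{Lem:Count}(c), we have $F^s_{k_{j+1}}\le F^s_{n_{j+1}}$. The first of these functions vanishes beyond $D^{-1/4}y_{j+1}$, so
\[
w_{n_{j+1}}-w_{k_{j+1}}\ge(1-D^{-1/4})\,y_{j+1}F^s_{n_{j+1}}(y_{j+1}).
\]
Moreover, $w_{k_j}-w_{n_{j+1}}\ge y_{j+1}(c_{n_{j+1}}-c_{k_j})$ by the definition of $c_k$. Adding these inequalities and using~\eqref{Eq:Dominate}, we get $w_{k_j}-w_{k_{j+1}}\ge(1-o(1))\delta_j$. Hence
\begin{equation}
\label{Eq:Loss}
\sum_{j=1}^{J-2}\delta_j\le(1+o(1))\delta.
\end{equation}

\emph{Step 3: a lower bound for $\delta_j$.} Let $3\le j\le J-2$ and $s=s_j$. We split the integral of $F^s_{n_{j-1}}$, which is $1-o(1)$, at the points $y_{j+2}<y_{j+1}<y_j$. By~\eqref{Eq:Rough}, the interval $(0,y_{j+2}]$ contributes $O(Dy_{j+2}/y_{j-1})=O(D^{-1/2})$. By~\eqref{Eq:Gap}, the intervals $[y_{j+2},y_{j+1}]$ and $[y_j,y_{j-1}]$ contribute $o(1)$. By Lemma~\ref{Lem:Count}(a), the interval $[y_{j+1},y_j]$ contributes at most $y_jH^s_{n_{j+1}}=\delta_jy_j/y_{j+1}$. Therefore
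\begin{equation}
\label{Eq:Ratio}
y_{j+1}/y_j\le(1+o(1))\delta_j=O(1/D).
\end{equation}

\emph{Step 4: the number of changes of sign.} Let $3\le j\le J-3$ and $s=s_j$. The index $n_j$ does not have sign $s$, so $H_i^s\le D^{-1/2}/y_j$ for all $i\le n_j$. From~\eqref{Eq:Gap2} and~\eqref{Eq:Sup}, we get
\[
1-o(1)\le y_{j+2}\|F^s_{n_{j+1}}\|_\infty\le\frac1D+ND^{-1/2}\,\frac{y_{j+2}}{y_j}+N_j\delta_j\,\frac{y_{j+2}}{y_{j+1}}.
\]
By~\eqref{Eq:Ratio} for $j$ and $j+1$, the middle term on the right is $o(1)$, and $N_j\delta_j\delta_{j+1}\ge1-o(1)$. H\"older's inequality and~\eqref{Eq:Loss} now give
\[
J-5\le(1+o(1))\sum_{j=3}^{J-3}(N_j\delta_j\delta_{j+1})^{1/3}\le(1+o(1))N^{1/3}\delta^{2/3}.
\]
Thus $J\le N^{1/3}\delta^{2/3}+6\le K+6$ for large $D$.

\emph{Step 5: conclusion.} One of the two signs does not occur in $(n_0,n_2]$. Since $v_{n_0}=O(D^2)$ by Lemma~\ref{Lem:Step}, inequality~\eqref{Eq:Gap2} shows that $y_0/y_2=O(D^2)$. Likewise, \eqref{Eq:Gap2} and~\eqref{Eq:Rough} show that $y_{j+1}/y_{j+2}=O(D)$ for $1\le j<J$. As $J$ is bounded, we obtain for large $D$
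\[
B_{m,n}=B_{m,n_0}\,\frac{y_0}{y_2}\prod_{j=1}^{J-1}\frac{y_{j+1}}{y_{j+2}}\le D^{J+15}.
\]
The result follows from Step 4.
\end{proof}

\subsection{The optimal rate}

We now remove the restrictions of Proposition~\ref{Pro:Key}.

\begin{proposition}
\label{Pro:Lyapunov}
For each $\varepsilon\in(0,1)$ there is $D_\varepsilon\ge2$, depending only on $\varepsilon$, such that for all real $D\ge D_\varepsilon$ and all $n\ge m$, the numbers $E_k=w_k+D^{-4}v_k$ satisfy
\[
E_n\le E_m\exp\Big(\frac{D_\varepsilon}{D}+(1+\varepsilon)\frac{n-m}{2D^3}-(1-\varepsilon)\frac{3\log B_{m,n}}{2D\log D}\Big).
\]
\end{proposition}

\begin{proof}
Let $M=22/\varepsilon$ and let $D$ be large in terms of $M$. Lemma~\ref{Lem:Step} gives
\begin{equation}
\label{Eq:Easy}
E_{k+1}\le(1+D^{-4})E_k\quad\text{and}\quad E_{k+1}\le D^5E_k/\beta_k.
\end{equation}
Cut $(\beta_m,\ldots,\beta_{n-1})$ into consecutive blocks, closing each block as soon as its product reaches $D^M$. Consider a closed block $(\beta_k,\ldots,\beta_{l-1})$, with length $N$ and product $D^t$. We claim that
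\begin{equation}
\label{Eq:Block}
E_l\le E_k\exp\Big(\frac N{D^4}+\frac N{2D^3}-\frac{3(t-22)}{2D}\Big).
\end{equation}
If $t\ge2M$, then $\beta_{l-1}\ge D^{t/2}$, and~\eqref{Eq:Easy} gives the stronger bound $E_l\le e^{N/D^4}D^{-t/4}E_k$. If $t<2M$ and $N>6MD^2$, the first inequality in~\eqref{Eq:Easy} is enough.

Now suppose that $t<2M$ and $N\le6MD^2$. By Lemma~\ref{Lem:Step}, $E_l\le w_l+O(D^{-2})E_k$. So it suffices to prove that $w_l\le(1-\theta)E_k$, where
\[
\theta=\frac{3(t-21)}{2D}-\frac N{2D^3}\le\frac{3M}D.
\]
This is clear if $w_l\le(1-6M/D)w_k$. It is also clear if $v_k>D^5w_k$, because then $w_l\le E_k/D$. Otherwise, we divide $f_k^\pm$ by $w_k$ and apply Proposition~\ref{Pro:Key} with $K=6M$ and $\delta=1-w_l/w_k$. By the inequality of arithmetic and geometric means,
\[
t-21\le N^{1/3}\delta^{2/3}\le\frac N{3D^2}+\frac{2D\delta}3,
\]
that is, $\delta\ge\theta$. This proves~\eqref{Eq:Block}.

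We multiply the bounds~\eqref{Eq:Block}, noting that $t-22\ge(1-\varepsilon)t$ and $D^{-4}\le\varepsilon/(2D^3)$. If the last block is not closed, its product is less than $D^M$, and by~\eqref{Eq:Easy} it costs an extra factor of at most $e^{3M/(2D)}$.
\end{proof}

Let $f$ have bounded variation and zero integral. By~\eqref{Eq:Jordan} and~\eqref{Eq:Norm}, and since $2e(1+2^{-4})<6$, we obtain for all $D\ge D_\varepsilon$
\begin{equation}
\label{Eq:Decay}
\|P_{m,n}f\|_1\le6\exp\Big((1+\varepsilon)\frac{n-m}{2D^3}-(1-\varepsilon)\frac{3\log B_{m,n}}{2D\log D}\Big)\Var f.
\end{equation}

\begin{theorem}
\label{Thm:Rate}
For $h>0$, let $\Gamma(h)$ be the largest number such that
\[
\|P_{\beta_{n-1}}\cdots P_{\beta_0}f\|_1\le6e^{-n\Gamma(h)}\Var f
\]
for all $n\ge1$, all $\beta_0,\ldots,\beta_{n-1}>1$ with $\frac1n\log(\beta_{n-1}\cdots\beta_0)\ge h$, and all $f$ of bounded variation with zero integral. Then $\Gamma(h)>0$, $h-\log2\le\Gamma(h)\le h$, and
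\[
\Gamma(h)\sim\Big(\frac{2h}{\log(1/h)}\Big)^{3/2}\qquad\text{as }h\to0.
\]
\end{theorem}

\begin{proof}
For small $h$, let $D$ be the large solution of $h=D^{-2}\log D$, so that $D^{-2}\sim2h/\log(1/h)$. Then~\eqref{Eq:Decay} gives $\Gamma(h)\ge(1-2\varepsilon)D^{-3}$ as soon as $D\ge D_\varepsilon$. For the opposite bound, let $D$ be the largest integer such that $\frac{\log D}{D(D-1)}\ge h$. Again $D^{-2}\sim2h/\log(1/h)$. Applying arbitrarily many periods of Example~\ref{Ex:Slow} to $f=\phi_D$, we get
\[
\Gamma(h)\le\frac{-\log(1-1/D)}{D(D-1)}\sim D^{-3}.
\]
This proves the asymptotic formula. Since $\Gamma$ is nondecreasing, it is positive everywhere.

Lemma~\ref{Lem:Step} gives $v_{k+1}\le2v_k/\beta_k$. As $w_n\le v_n$, it follows that $\Gamma(h)\ge h-\log2$. Finally, for the constant base $e^h$, the function $f=\chi_{(0,q_n/2]}-\chi_{(q_n/2,q_n]}$ satisfies $\Var f=3$ and $\|P_{0,n}f\|_1=e^{-nh}$. Hence $\Gamma(h)\le h$.
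\end{proof}

Both upper bounds were obtained by letting $n\to\infty$ along a fixed alternate base. So they cannot be improved by assuming periodicity, or by letting the constant $6$ depend on the base.

\section{Dynamical properties of $T_{\B}$}
\label{Sec:Dyn}

\subsection{Ergodicity}

For a nondecreasing function $\psi\colon\N\to[0,\infty)$, we set
\[
\Sigma(\psi)=\sum_{n\ge2}\Big(\frac{\psi(n)}{n\log n}\Big)^{3/2}.
\]

\begin{lemma}
\label{Lem:Series}
Let $r\ge2$ be an integer and let $z_i=\psi(r^i)/(ir^{i/3})$ for $i\ge1$. Then $\Sigma(\psi)<\infty$ if and only if $(z_i)\in\ell^{3/2}$. This is the case if there are constants $0\le\kappa<r^{1/3}$ and $C>0$ and a summable sequence $\delta_i\ge0$ such that
\[
\psi(r^{i+1})\le\kappa\psi(r^i)+Ci\big(1+r^{i/3}\delta_i^{2/3}\big)\qquad\text{for all }i\ge1.
\]
\end{lemma}

\begin{proof}
The sum of the terms of $\Sigma(\psi)$ with $r^i\le n<r^{i+1}$ lies between constant multiples of $z_i^{3/2}$ and $z_{i+1}^{3/2}$. This gives the first claim. The displayed inequality implies that $z_{i+1}\le\kappa r^{-1/3}z_i+C(r^{-i/3}+\delta_i^{2/3})$. Since $\kappa r^{-1/3}<1$, Minkowski's inequality bounds the $\ell^{3/2}$-norm of $(z_1,\ldots,z_I)$ independently of $I$.
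\end{proof}

In the next lemma, we keep the notation of Section~\ref{Sec:Rate}.

\begin{lemma}
\label{Lem:Growth}
Let $N\ge2$ and $m<n\le m+N$, and suppose that $1\ge w_m\ge w_n\ge\omega>0$. Then
\[
\log B_{m,n}\le\log(1+v_m)+C\big(1+N^{1/3}(w_m-w_n)^{2/3}\big)\log N,
\]
where $C$ depends only on $\omega$.
\end{lemma}

\begin{proof}
We may assume that there is a least $k\in(m,n]$ such that $B_{m,k}>1+v_m$. By Lemma~\ref{Lem:Step}, we have $v_k\le N+1$ and
\[
\omega\le w_k\le\frac{v_{k-1}}{\beta_{k-1}}\le\frac{v_m+NB_{m,k-1}}{B_{m,k}}\le\frac{(N+1)(1+v_m)}{B_{m,k}}.
\]
So it remains to bound $B_{k,n}$. Let $\delta=w_m-w_n$ and $D\ge D_{1/2}$. Then $E_k/E_n\le1+(\delta+2ND^{-4})/\omega$, and Proposition~\ref{Pro:Lyapunov} with $\varepsilon=\frac12$ yields
\[
\log B_{k,n}\le C'\big(1+D\delta+ND^{-2}\big)\log D,
\]
with $C'$ depending only on $\omega$. Take $D=D_{1/2}\min\{N,(N/\delta)^{1/3}\}$, where the minimum is $N$ if $\delta=0$.
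\end{proof}

The following construction shows that our growth conditions are optimal, both for the future and for the past.

\begin{proposition}
\label{Pro:Counter}
If $\Sigma(\psi)<\infty$, then there is a two-sided base, with $B_{0,n}\to\infty$, such that
\begin{itemize}
\item $\log B_{0,n}\ge\psi(n)$ and $\log B_{-n,0}\ge\psi(n)$ for all large $n$;
\item $T_{\B}$ is not ergodic;
\item $P_{m,0}1$ has no limit in $L^1$ as $m\to-\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $J_i=1+\ceil{5\psi(2^{i+3})/i}$ and $\Delta_i=\floor{(2^i/J_i)^{1/2}}$. By Lemma~\ref{Lem:Series}, the sequence $(J_i2^{-i/3})$ belongs to $\ell^{3/2}$. Hence there is $i_0$ such that $\Delta_i\ge2^{i/3}\ge2$ for all $i\ge i_0$. Let $(D_j)_{j\ge0}$ be obtained by writing, at each stage $i=i_0,i_0+1,\ldots$, the number $\Delta_i$ exactly $J_i$ times. Then
\[
\sum_{j\ge0}\frac1{D_j}=\sum_{i\ge i_0}\frac{J_i}{\Delta_i}\le2\sum_{i\ge i_0}\big(J_i2^{-i/3}\big)^{3/2}<\infty,
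\]
so $\Pi=\prod_j(1-1/D_j)$ is positive. Let $\B$ be the concatenation
\[
\cdots\mathbf b(D_2,D_1)\,\mathbf b(D_1,D_0)\,\mathbf b(D_0,D_0)\ \big|\ \mathbf b(D_0,D_1)\,\mathbf b(D_1,D_2)\cdots,
\]
where $\beta_0$ follows the bar. On each side, the $j$-th block from the bar, counted from $j=0$, has product $D_j$. The length of $\mathbf b(D,D')$ is at most $(D^2+D'^2)/2$, and $J_i\Delta_i^2\le2^i$. So on each side, the blocks of the stages up to $i$ have total length at most $2^{i+2}$. For $2^{i+2}\le n<2^{i+3}$, both $\log B_{0,n}$ and $\log B_{-n,0}$ are therefore at least $J_i\log\Delta_i\ge iJ_i/5\ge\psi(n)$.

By Lemma~\ref{Lem:Block}, we have $\|P_{0,n}\phi_{D_0}\|_1\ge\Pi$ whenever a block starts at $n>0$. By Lemma~\ref{Lem:Lin}, $T_{\B}$ is not ergodic. Finally, let $m_j$ be the first index of the $j$-th block on the left. By Lemma~\ref{Lem:Block} again, $P_{m_j,0}1-P_{m_{j-1},0}1=P_{m_j,0}\phi_{D_j}$, and this function has norm at least $\Pi$.
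\end{proof}

We can now prove the ergodicity criterion.

\begin{theorem}
\label{Thm:Ergodic}
The transformation $T_{\B}$ is ergodic for every base $\B$ such that
\begin{equation}
\label{Eq:Criterion}
\sum_{n\ge2}\Big(\frac{\log(\beta_{n-1}\cdots\beta_0)}{n\log n}\Big)^{3/2}=\infty.
\end{equation}
Moreover, let $\psi\colon\N\to[0,\infty)$ be nondecreasing. Then $T_{\B}$ is ergodic for all Cantor real bases satisfying $\log(\beta_{n-1}\cdots\beta_0)\ge\psi(n)$ for all large $n$ if and only if $\Sigma(\psi)=\infty$.
\end{theorem}

\begin{proof}
Suppose that $T_{\B}$ is not ergodic. By Lemma~\ref{Lem:Lin} and density, there is a function $f$ with zero integral and $\Var f\le1$ such that $\|P_{0,n}f\|_1$ does not tend to $0$. Start the cancellation scheme at time $0$ with the decomposition~\eqref{Eq:Jordan}. Then $v_n\le n+1$, and $1\ge w_n\ge\omega$ for some $\omega>0$ and all $n$. With $\delta_i=w_{2^i}-w_{2^{i+1}}$, Lemma~\ref{Lem:Growth} gives
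\[
\log B_{0,2^{i+1}}\le\log B_{0,2^i}+Ci\big(1+2^{i/3}\delta_i^{2/3}\big)
\]
for all $i\ge1$. Since $\sum\delta_i\le1$, Lemma~\ref{Lem:Series} shows that~\eqref{Eq:Criterion} fails. The second statement follows from the first and Proposition~\ref{Pro:Counter}.
\end{proof}

\begin{example}
A lower bound $\log B_{0,n}\ge n^{1/3}(\log n)^\alpha$ for all large $n$ forces ergodicity if and only if $\alpha\ge\frac13$. By Lemma~\ref{Lem:Series}, it is also enough that $\log B_{0,n}\ge cn^{1/3}\log n$ for some $c>0$ and infinitely many $n$.
\end{example}

\subsection{Absolutely continuous $T_{\B}$-invariant measure}

Since $\{0\}\times[0,1)$ has no preimage when $\I=\N$, we look for invariant measures in the two-sided case. A sequence $(f_n)_{n\in\Z}$ of probability densities on $[0,1)$ defines an absolutely continuous measure on $\Z\times[0,1)$. This measure is $T_{\B}$-invariant if and only if $P_{\beta_n}f_n=f_{n+1}$ for all $n$, in which case we call the sequence \emph{invariant}.

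Uniqueness requires some control of $f_m$ as $m\to-\infty$, which in Theorem~\ref{Thm:CCD} comes from periodicity. Indeed, for the constant base $2$, any density $f_0$ belongs to an invariant sequence, with $f_{-k}=f_0\circ T_2^k$. We set $M_n=\sum_{m\le n}1/B_{m,n}$.

\begin{theorem}
\label{Thm:Measure}
Let $\B$ be a two-sided base and let $\psi(k)=\log B_{-k,0}$. Suppose that $\Sigma(\psi)=\infty$ and that $\sum_{k\ge0}B_{-k,0}^{-\sigma}<\infty$ for some $\sigma\in(0,1)$. Then there is an invariant sequence $(g_n)_{n\in\Z}$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $n\in\Z$ and all probability densities $f$, we have $P_{m,n}f\to g_n$ in $L^1$ as $m\to-\infty$.
\item We have $g_n\in\Cone$ and $0<g_n(1)\le g_n\le M_n<\infty$. In particular, the corresponding $T_{\B}$-invariant measure is equivalent to $\lambda_\Z$.
\item An invariant sequence $(f_n)$ is equal to $(g_n)$ provided that, as $m\to-\infty$, either $f_m\in\Cone$ and $\|f_m\|_\infty=O(M_m)$, or $(f_m)$ has a limit point in $L^1$.
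\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge0$, we have $M_{-k}\le\sum_{m\le-k}B_{m,-k}^{-\sigma}=O(e^{\sigma\psi(k)})$. Moreover, $M_{n+1}=1+M_n/\beta_n$, so every $M_n$ is finite. Fix $K\ge1$, and let $\mathcal D_m$ be the set of probability densities in $\Cone$ that are bounded by $KM_m$. By Lemma~\ref{Lem:Cone}, $P_{\beta_m}\mathcal D_m\subseteq\mathcal D_{m+1}$. So the sets $P_{m,n}\mathcal D_m$ decrease as $m\to-\infty$. We claim that their diameter in $L^1$ tends to $0$. The hypotheses are unaffected by a shift of the indices, so we may take $n=0$.

If the claim fails, there is $\omega>0$ such that, for each $I$, some pair of elements of $\mathcal D_{-r^I}$ gives a cancellation scheme with $w_0\ge\omega$. Here $r$ is a fixed integer with $r^{1/3}>1/(1-\sigma)$. Along such a scheme, $v_{-k}\le KM_{-k}$. Applying Lemma~\ref{Lem:Growth} between the times $-r^{i+1}$ and $-r^i$, we get for $1\le i<I$
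\[
(1-\sigma)\psi(r^{i+1})\le\psi(r^i)+Ci\big(1+r^{i/3}\delta^{2/3}\big)
\]
with $\delta=w_{-r^{i+1}}-w_{-r^i}$ and with $C$ independent of $i$ and $I$. Let $\delta_i$ be the least $\delta\ge0$ for which this inequality holds. Then $\delta_i$ does not depend on $I$, and $\sum_{i<I}\delta_i\le1$ for all $I$. Lemma~\ref{Lem:Series} gives $\Sigma(\psi)<\infty$, a contradiction. The claim is proved.

A probability density $f\in\Cone$ belongs to every $\mathcal D_m$ once $K\ge\|f\|_\infty$. So $P_{m,n}f$ converges to a limit $g_n$ that does not depend on $f$. Since $\Cone$ spans a dense subspace of $L^1$, we obtain (a). The sequence $(g_n)$ is invariant, and the choice $f=1$ shows that $g_n\in\Cone$ and $g_n\le M_n$.

Given $n$, choose $m<n$ such that $M_m/B_{m,n}=\sum_{k\le m}1/B_{k,n}\le\frac12$. The density $g_m$ is nonincreasing and at most $B_{m,n}/2$, so it is positive at $1/B_{m,n}$. Since $g_n(x)\ge g_m(x/B_{m,n})/B_{m,n}$, we get $g_n(1)>0$, which completes (b).

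Finally, an invariant sequence satisfies $f_n=P_{m,n}f_m$ for all $m\le n$. The first case of (c) follows from the claim. The second follows from (a), because the operators $P_{m,n}$ are contractions.
\end{proof}

The divergence condition in Theorem~\ref{Thm:Measure} cannot be weakened. Indeed, if $\Sigma(\psi)<\infty$, then Proposition~\ref{Pro:Counter} applied to $\psi(n)+2\log(n+1)$ gives a base that satisfies the second hypothesis but not (a). A discrete relative of this problem is the existence and uniqueness of invariant measures for the odometer of an integer scale, for which sufficient conditions are given in~\cite{BDL,BG}.

\begin{remark}
For a periodic base, the sequence $(g_n)$ is periodic by (a), and it is the only periodic invariant sequence by (c). Together with Theorem~\ref{Thm:Ergodic} and Proposition~\ref{Pro:Entropy}, this gives back Theorem~\ref{Thm:CCD}. By the ergodic theorem, the hypotheses of Theorems~\ref{Thm:Ergodic} and~\ref{Thm:Measure} also hold for almost every realization of any stationary sequence of bases greater than $1$.
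\end{remark}

\subsection{Densities}

In this subsection, $\B$ is a two-sided base of period $p$ and $B=B_{0,p}$. Each branch of $T_{0,p}$ has the form $x\mapsto B(x-a)$ on an interval $[a,b)$. Let $b_1,\ldots,b_K$ be the right endpoints of the branches that are not onto. Let $U$ be the map $T_{0,p}$, redefined at each $b_j$ as its limit from the left. Define the $K\times K$ matrix $S$ by
\[
S_{i,j}=\sum_{m\ge1,\ U^m(b_i)>b_j}B^{-m}.
\]
In~\cite[Section 4.3]{CCD}, the formula below is derived from~\cite{Gora} under the assumption that $1$ is not an eigenvalue of $S$. As noted there, a conjecture of G\'ora predicts that this assumption is always satisfied by these maps. We confirm this prediction.

\begin{proposition}
For every alternate base, the spectral radius of $S$ is less than $1$. The invariant density of $T_{0,p}$ is proportional to
\[
1+\sum_{j=1}^Kd_j\sum_{m\ge1}B^{-m}\chi_{[0,U^m(b_j)]},\qquad\text{where }(d_1\ \cdots\ d_K)=(1\ \cdots\ 1)(\mathrm{Id}_K-S)^{-1}.
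\]
\end{proposition}

\begin{proof}
Let $g=g_0$ be given by Theorem~\ref{Thm:Measure}. Let $\nu$ be the finite measure on $(0,1)$ such that $\nu([x,1))=g(x)-g(1)$, and let $e_j=g(1)+\nu((b_j,1))$. Then $g(b_j)=e_j+\nu(\{b_j\})$. The invariance of $g$ reads
\[
Bg(y)=\sum_{[a,b)}g(a+y/B)\,\chi_{(0,B(b-a)]}(y),
\]
where the sum runs over the branches. Differentiating in the sense of distributions, we get
\[
B\nu=U_*\Big(\nu+\sum_{i=1}^Ke_i\delta_{b_i}\Big)\quad\text{on }(0,1),
\]
where $\delta_x$ is the Dirac mass at $x$. Here we used that the endpoints of branches that lie in $(0,1)$ and differ from all $b_i$ are mapped to $0$. Since $U(0)=0$ and $B>1$, iteration gives $\nu=\sum_ie_i\sum_{m\ge1}B^{-m}\delta_{U^m(b_i)}$ on $(0,1)$. Evaluating this at $(b_j,1)$, we find
\[
e_j=g(1)+\sum_{i=1}^Ke_iS_{i,j}.
\]
As $g(1)>0$, the positive row vector $e=(e_j)$ satisfies $eS<e$ in every coordinate. The matrix $S$ is nonnegative, so its spectral radius is less than $1$, and $e_j=g(1)d_j$. Evaluating $\nu$ at $[x,1)$ gives the formula.
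\end{proof}

\subsection{Frequencies}

For alternate bases, the frequencies of the digits are obtained in~\cite{CCD} from the ergodic theorem. Because~\eqref{Eq:Decay} is uniform, the underlying law of large numbers holds for all bases, including the non-ergodic ones.

\begin{proposition}
For every base $\B$, every digit $d\in\N$ and $\lambda$-almost all $x\in[0,1)$,
\[
\#\{0\le k<n\colon a_k(x)=d\}=\sum_{k=0}^{n-1}\lambda(\{a_k=d\})+o(n).
\]
\end{proposition}

\begin{proof}
Let $\zeta_k$ be the indicator of $\{a_k=d\}$ if $d\ge1$, and of $\{a_k\ne0\}$ if $d=0$. Then $\zeta_k=\chi_{I_k}\circ T_{0,k}$ for an interval $I_k$. We bound the covariances of $\zeta_j$ and $\zeta_k$ for $j\le k<n$.

By~\eqref{Eq:Remainder}, if $a_k\neq0$, then $r_k\ge q_{k+1}$ and $r_{k+1}\le r_k/2$. So at most $1+\log_2B_{j,k}$ of the digits $a_j,\ldots,a_{k-1}$ are nonzero. The covariance is at most $\int\zeta_k\,d\lambda$. Hence, for each $j$, the indices $k$ with $\log B_{j,k}\le\sqrt n$ contribute at most $O(\sqrt n)$ in total.

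For the other pairs, the covariance equals $\int_{I_k}P_{j,k}f\,d\lambda$, where $f=(\chi_{I_j}-\int\zeta_j\,d\lambda)P_{0,j}1$ has zero integral and variation at most $3n$. By~\eqref{Eq:Decay} with $\varepsilon=\frac12$ and $D=n^{3/10}$, it is $O(n\exp(-n^{1/10}))$.

Thus $\sum_{k<n}\zeta_k$ has variance $O(n^{3/2})$. Chebyshev's inequality and the Borel--Cantelli lemma give the result along the cubes $n=i^3$. This suffices, since the gaps between cubes are $o(n)$.
\end{proof}

\section{Bases decreasing regularly to $1$}
\label{Sec:Regular}

The bases of Proposition~\ref{Pro:Counter} oscillate. For regular bases, ergodicity persists far below the threshold~\eqref{Eq:Criterion}, and we can decide it for each individual base. Throughout this section, $u_n=1/(\beta_n-1)$ tends to infinity and is ultimately concave. After deleting finitely many terms, which does not affect ergodicity, we assume that $u_{n+1}-u_n$ is nonincreasing and that $u_0\ge3$. Then $(u_n)$ is increasing, $u_{n+1}/u_n$ is bounded and $u_n=O(n)$, so $\tau_n=\log B_{0,n}$ tends to infinity.

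Let $J_n=[q_{n+1},q_n)$. Define $R\colon[0,1)\to[0,1)$ by $R(0)=0$ and $R(y)=y-q_{n+1}$ for $y\in J_n$. Since $\beta_n\le2$, the number $q_{n+1}T_{\beta_n}(x)$ equals $R(q_nx)$ if $q_nx\in J_n$, and $q_nx$ otherwise. Also, $T_{0,n}(q_nx)=x$. Hence the $T_{\B}$-invariant sets are exactly the sets $\{(n,x)\colon q_nx\in A\}$ with $R^{-1}(A)=A$.

Let $L$ be the piecewise affine function on $[\tau_1,\infty)$ with nodes $L(\tau_{n+1})=\log u_n$, and let $\Phi(t)=t+L(t)$. Then $L\ge1$ and $\lambda(J_n)=q_{n+1}/u_n=e^{-\Phi(\tau_{n+1})}$. Derivatives are taken from the right.

\begin{lemma}
The function $L$ is increasing and concave. In particular, $\Phi'$ is bounded and at least $1$.
\end{lemma}

\begin{proof}
The slope of $L$ on $[\tau_{n+1},\tau_{n+2}]$ is $-\log(1-sz)/\log(1+z)$, where $s=u_{n+1}-u_n$ and $z=1/u_{n+1}$. This expression increases with $s$. It also increases with $z$, since the numerator is convex, the denominator is concave, and both vanish at $0$. Both $s$ and $z$ are nonincreasing in $n$.
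\end{proof}

We model the orbits of $R$ as follows. Let $X_0,X_1,\ldots$ be independent exponential variables of mean $1$, and fix $Z_0\ge\tau_1$. Define $Y_k$, $N_k$, $Z_{k+1}$ and $\xi_k$ by
\[
Y_k=Z_k+X_k,\qquad e^{-Y_k}\in J_{N_k},\qquad e^{-Z_{k+1}}=\lambda\big(J_{N_k}\cap[0,e^{-Z_k})\big),\qquad\xi_k=Z_{k+1}-\Phi(Y_k).
\]
Thus
\begin{equation}
\label{Eq:Rec}
Y_{k+1}=\Phi(Y_k)+X_{k+1}+\xi_k.
\end{equation}

\begin{lemma}
\label{Lem:Model}
The point $y=\sum_{k\ge0}q_{N_k+1}$ is uniformly distributed on $[0,e^{-Z_0})$, and almost surely $R^k(y)\in J_{N_k}$ and $\xi_k\ge0$ for all $k$. If $\int^\infty e^{-L}<\infty$, then $\E\sum_k\xi_k$ is bounded independently of $Z_0$.
\end{lemma}

\begin{proof}
By induction, the points of $[0,e^{-Z_0})$ whose orbit starts by visiting $J_{N_0},\ldots,J_{N_{k-1}}$ form an interval, which $R^k$ translates onto $[0,e^{-Z_k})$. Given the past, $e^{-Y_k}$ is uniform on the latter interval. So $(N_k)$ has the same law as the itinerary of a uniform point, and a point is recovered from its itinerary by the stated formula.

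Let $n$ be such that $\tau_n\le Z_k<\tau_{n+1}$, and write $N=N_k\ge n$. Then
\[
\xi_k=\big(\Phi(\tau_{N+1})-\Phi(Y_k)\big)+\log\frac{\lambda(J_N)}{\lambda(J_N\cap[0,e^{-Z_k}))}.
\]
Both terms are nonnegative, and the first is $O(1/u_n)$. Let $\theta$ be the proportion of $J_n$ that lies below $e^{-Z_k}$. The second term vanishes unless $N=n$. This event has conditional probability at most $\theta/u_n$, and the term then equals $\log(1/\theta)$. Hence $\E(\xi_k\mid Z_k)=O(1/u_n)=O(e^{-L(Z_k)})$. We conclude by noting that $Z_k\ge\tau_1+k$.
\end{proof}

We also need a standard fact on martingales, whose proof is short in our setting.

\begin{lemma}
\label{Lem:Mart}
Let $S_k=\sum_{j=0}^k\theta_jW_j$ be an adapted process, where $\theta_j\in(0,1]$ is predictable and $W_j$ is independent of the past, with density $\frac12e^{-|t|}$. Almost surely, if $\inf_kS_k>-\infty$, then $\sum_j\theta_j^2<\infty$.
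\end{lemma}

\begin{proof}
Let $a>0$ and let $\sigma$ be the first $k$ such that $S_k<-a$. Given the past and $\sigma=k$, the overshoot $-a-S_k$ is exponential with mean $\theta_k\le1$. Hence $\E e^{-S_{k\wedge\sigma}/2}\le2e^{a/2}$. In particular, the negative part of the martingale $S_{k\wedge\sigma}$ is bounded in $L^1$, so this martingale converges almost surely. Since $\E e^{-\theta W_j/2}\ge1+\theta^2/4$ for fixed $\theta\in(0,1]$, we also get $\E\sum_{k<\sigma}e^{-S_k/2}\theta_{k+1}^2\le8e^{a/2}$. So $\sum\theta_j^2<\infty$ almost surely on $\{\sigma=\infty\}$. Now let $a\to\infty$.
\end{proof}

On the logarithmic scale, an orbit advances by jumps of size about $L$, each with a random error of size about $1$. The question is whether these errors eventually erase the position of the orbit within a jump. The same alternative appears in de Bruijn's work on delay equations~\cite{deBruijn}.

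\begin{theorem}
\label{Thm:Regular}
Suppose that $\beta_n\to1$ and that the sequence $1/(\beta_n-1)$ is ultimately concave. Then $T_{\B}$ is ergodic if and only if
\[
\sum_{n\colon\beta_n<2}\frac{\beta_n-1}{|\log(\beta_n-1)|^3}=\infty.
\]
\end{theorem}

\begin{proof}
The series converges if and only if $\int^\infty L^{-3}$ does. Similarly, $\sum u_n^{-2}$ converges if and only if $\int^\infty e^{-L}$ does.

Suppose that~\eqref{Eq:Criterion} fails. Since $\tau_n\ge n/(2u_n)$, the series $\sum(u_n\log n)^{-3/2}$ converges. Its terms decrease, so $u_n\ge n^{2/3}/\log n$ for large $n$, and $\sum u_n^{-2}<\infty$. Consequently, if $\sum u_n^{-2}=\infty$, then $T_{\B}$ is ergodic by Theorem~\ref{Thm:Ergodic}, and the series in the statement clearly diverges. From now on, we may thus assume that $\int^\infty e^{-L}<\infty$, so that Lemma~\ref{Lem:Model} applies in full.

\emph{First case: $\int^\infty L^{-3}=\infty$.} Take two independent copies of the model, both started at $\tau_1$, and mark the second one with primes. We first show that, almost surely, $Y_k'-Y_k$ is not ultimately of constant sign. Let $\rho_k\ge1$ be the slope of the chord of $\Phi$ between $Y_k$ and $Y_k'$, and let $\Lambda_k=\rho_0\cdots\rho_{k-1}$. By~\eqref{Eq:Rec} and Lemma~\ref{Lem:Model}, the difference
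\[
\frac{Y_k'-Y_k}{\Lambda_k}-\sum_{j=0}^k\frac{X_j'-X_j}{\Lambda_j}
\]
is almost surely bounded. We work on the event that $Y_k'>Y_k$ for all large $k$, discarding null sets. Lemma~\ref{Lem:Mart} gives $\sum\Lambda_k^{-2}<\infty$. By concavity, $\rho_k\le\Phi'(Y_k)$ for large $k$. Since $Y_k-Y_{k-1}\ge L(Y_{k-1})$, concavity also gives
\[
L(Y_k)\ge L(Y_{k-1})+L'(Y_k)L(Y_{k-1})=\Phi'(Y_k)L(Y_{k-1}).
\]
Therefore $\Lambda_{k+1}=O(L(Y_k))$, and $\sum L(Y_k)^{-2}<\infty$. The series $\sum X_{k+1}L(Y_k)^{-3}$ then converges too, because its terms are nonnegative and their conditional expectations are summable. Hence
\[
\int_{Y_0}^\infty L^{-3}\le\sum_{k\ge0}\frac{L(Y_k)+X_{k+1}+\xi_k}{L(Y_k)^3}<\infty.
\]
So the event under consideration is null, and by symmetry our assertion follows.

Now let $R^{-1}(A)=A$, and let $G(t)$ be the proportion of $A$ in $[0,e^{-t})$. For $t\in[Z_k,Y_k]$, invariance shows that $G(t)$ is also the proportion of $A$ in the interval of length $e^{-t}$ that starts at $y-R^k(y)$. Moreover, $R^k(y)\le2e^{-t}$. By Lebesgue's density theorem, almost surely $G$ tends to $\chi_A(y)$ uniformly on $[Z_k,Y_k]$ as $k\to\infty$, and likewise for the second copy.

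Suppose that $y\in A$ and $y'\notin A$. For $t\le t'\le t+1$, we have $G(t')\le eG(t)$ and $1-G(t')\le e(1-G(t))$. So for large $k$, the intervals $[Z_k,Y_k]$ and $[Z_k',Y_k']$ are at distance more than $1$. Their order is then ultimately constant. Indeed, if $Y_k+1<Z_k'$ and $k$ is large, then $Z_{k+1}'-Z_{k+1}\ge Y_k'-Y_k-\xi_k>0$, and symmetrically. We have seen that this has probability $0$. Thus $A\cap[0,q_1)$ is null or conull in $[0,q_1)$, and $T_{\B}$ is ergodic.

\emph{Second case: $\int^\infty L^{-3}<\infty$.} Let $\Psi=\Phi+1$. Take $t_0$ large, and set $t_k=\Psi^k(t_0)$ and $\ell=L(t_0)$. Since $\Phi'$ is bounded, $L(t_{k+1})\le t_{k+2}-t_{k+1}=O(t_{k+1}-t_k)$. Hence
\begin{equation}
\label{Eq:Tail}
\sum_{k\ge0}L(t_{k+1})^{-2}=O\Big(\int_{t_0}^\infty L^{-3}\Big)=o(1)\qquad\text{as }t_0\to\infty.
\end{equation}
Let $I$ be one of the two subintervals $I_1=(t_0,t_0+\frac\ell4)$ and $I_2=(t_0+\frac\ell2,t_0+\frac{3\ell}4)$ of $(t_0,t_1)$. Let $Z_0$ be the midpoint of $I$, and let $\sigma$ be the first $k$ such that $Y_k\notin\Psi^k(I)$. We show that $\sigma=\infty$ with positive probability.

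Let $b$ be an endpoint of $I$. Let $\rho_k\ge1$ now be the slope of the chord of $\Phi$ between $Y_k$ and $\Psi^k(b)$, and again let $\Lambda_k=\rho_0\cdots\rho_{k-1}$. By~\eqref{Eq:Rec},
\begin{equation}
\label{Eq:Barrier}
\frac{Y_k-\Psi^k(b)}{\Lambda_k}=(Z_0-b)+X_0+\sum_{j=1}^k\frac{\xi_{j-1}}{\Lambda_j}+\sum_{j=1}^k\frac{X_j-1}{\Lambda_j}.
\end{equation}
For $j<\sigma$, both $Y_j$ and $\Psi^j(b)$ are at most $t_{j+1}$, so $\rho_j\ge(t_{j+3}-t_{j+2})/(t_{j+2}-t_{j+1})$ by concavity. Thus, for $k\le\sigma$,
\[
\frac1{\Lambda_k}\le\frac{t_2-t_1}{t_{k+2}-t_{k+1}}=O\Big(\frac{\ell}{L(t_{k+1})}\Big).
\]
By~\eqref{Eq:Tail}, the last sum in~\eqref{Eq:Barrier}, stopped at $\sigma$, is a martingale whose second moments are uniformly $o(\ell^2)$. Moreover, $X_0+\sum\xi_j$ has bounded expectation, whereas $|Z_0-b|=\ell/8\to\infty$. By the inequalities of Doob and Markov, with probability tending to $1$ as $t_0\to\infty$, the quantity~\eqref{Eq:Barrier} has the sign of $Z_0-b$ for both endpoints $b$ and all finite $k\le\sigma$. This forces $\sigma=\infty$.

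Since $\Psi'\ge1$, the sets $V_i=\bigcup_k\Psi^k(I_i)$, $i\in\{1,2\}$, are at distance at least $\ell/4>2$. Let $A$ be the set of points $x$ such that $R^k(x)>0$ and $-\log R^k(x)$ is within distance $1$ of $V_1$ for all large $k$. Then $R^{-1}(A)=A$. We have $|Y_k+\log R^k(y)|\le\log2$, so the choice $I=I_1$ shows that $\lambda(A)>0$, and the choice $I=I_2$ shows that $\lambda(A)<1$. Hence $T_{\B}$ is not ergodic.
\end{proof}

\begin{example}
If $\beta_n=1+(n+1)^{-\alpha}$ with $0<\alpha\le1$, then $T_{\B}$ is ergodic if and only if $\alpha<1$. For $\alpha=1$, we have $q_n=\frac1{n+1}$, and the greedy expansions are the Sylvester series, for which the failure of ergodicity is classical; see~\cite{ERS,Vervaat}. Theorem~\ref{Thm:Regular} locates the transition more finely: if $\alpha\ge0$ and $\beta_n=1+(\log n)^\alpha/n$ for large $n$, then $T_{\B}$ is ergodic if and only if $\alpha\ge2$.
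\end{example}

\end{document}
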